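\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\calX}{\mathcal{X}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\bFp}{\overline{\mathbb{F}}_p}
\newcommand{\spe}{\mathrm{sp}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\title[K3 surfaces with finitely many automorphisms]
{A short proof of the classification of K3 surfaces with finitely many
automorphisms in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

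\begin{document}

\begin{abstract}
We give a short proof, valid for all primes $p$ at once, of Vlachos'
classification of K3 surfaces with finite automorphism group in
characteristic $p$. Every Picard lattice in the classification is obtained by
deforming one Weierstrass surface, which is found by counting points modulo $p$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An even hyperbolic lattice $\Lambda$ is called \emph{$2$-reflective} if the
group $W$ generated by the reflections in its $(-2)$-vectors has finite index in
$\mathrm{O}(\Lambda)$. Pjatecki\u{\i}-\v{S}apiro and \v{S}afarevi\v{c}
\cite{PS71} showed that a complex K3 surface has finite automorphism group
exactly when its Picard lattice is $2$-reflective, and they described these
lattices in ranks $1$ and $2$. In higher rank there are $118$ of them, found by
Nikulin \cite{Nik83,Nik84} and Vinberg \cite{Vin07}. The $2$-reflective lattices
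of all ranks make up Table~1 of \cite{Vla26}, where Vlachos proved the following
theorem.

\begin{theorem}[{\cite[Theorem 1.1]{Vla26}}]\label{main}
Let $k$ be an algebraically closed field of characteristic $p>0$.
\begin{enumerate}
\item For a K3 surface $X$ over $k$, the group $\Aut(X)$ is finite if and only
if $\Pic(X)$ is $2$-reflective.
\item If $k\neq\bFp$, every $2$-reflective lattice is the Picard lattice of a K3
surface over $k$.
\end{enumerate}
\end{theorem}

The purpose of this note is to give a simpler proof. Most of the work lies in
(2), and there we keep Vlachos' plan: find an ordinary K3 surface over $\bFp$
whose Picard lattice contains
\[
M=U\oplus E_8^{\oplus2}\oplus A_1,
\]
and deform it along a curve on which only a prescribed sublattice of $M$
survives. No result of \cite{Vla26} is used. We now describe the steps and how
they differ from the original ones.

In Section \ref{sec:finite} we prove (1). We divide the surfaces by Picard rank
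instead of by height. Those of rank at most $5$ are lifted to characteristic
$0$, following Lieblich and Maulik \cite{LM18}. For the others we use genus one
fibrations, as Nikulin does in \cite{Nik14}. Supersingular surfaces then need no
separate treatment, even for $p=2$, and we invoke neither the Tate conjecture
nor the crystalline Torelli theorem.

In Section \ref{sec:deform} we carry out the deformation. We write down a
tangent vector to the moduli space and show that every smooth algebraic curve in
that direction works. This replaces the study of intermediate lattices, the
algebraization and approximation of a formal family, and the analysis of
ramified base change in \cite[Section 4]{Vla26}.

In Section \ref{sec:construct} we produce the surface to be deformed, and this
is the main simplification. In \cite[Section 5]{Vla26} it is the reduction of a
complex K3 surface of Picard rank $20$. That requires the Shioda--Inose
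classification, complex multiplication, theorems of Matsumoto, Ito and Jang on
reduction, and two modular surfaces for $p=2,3$. We observe instead that the
numbers of $\Fp$-solutions of the $p$ equations
\[
y^2+atxy=x^3+t^5(t-1)^2,\qquad a\in\Fp,
\]
add up to $-1$ modulo $p$, so that one of them defines an ordinary K3 surface.
We also embed the $2$-reflective lattices into $M$ by a single criterion, which
leaves no embedding to be constructed by hand.

\section{Preliminaries}\label{sec:prelim}

\begin{notation}
The field $k$ is algebraically closed of characteristic $p>0$. Picard groups are
written additively. A \emph{root} is a vector of square $-2$, the lattices
$A_n,D_n,E_n$ are negative definite, and $U$ is the hyperbolic plane.
\end{notation}

\subsection{K3 surfaces}

Let $X$ be a K3 surface. The following facts hold in every characteristic; see
\cite[Chapters 2, 5, 8, 17]{Huy16} and \cite[Section 2]{Nik14}. The group $W$
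acts simply transitively on the chambers into which the roots cut the positive
cone, and the ample cone is one of these chambers. Any class of nonnegative
square is made nef by an element of $\pm W$. A primitive nef class of square $0$
is the fiber class of an elliptic or quasi-elliptic fibration. Only finitely
many automorphisms fix a given ample class. Neither $\Pic(X)$ nor $\Aut(X)$
changes under an extension of algebraically closed fields.

A K3 surface $X$ over $k$ is \emph{ordinary} if the absolute Frobenius $F$ is
injective on the line $H^2(X,\OO_X)$.

\begin{proposition}[{\cite[Proposition 10.3]{GK00}}]\label{chern}
If $X$ is ordinary, the Chern class map
$c_1\colon\Pic(X)\otimes_\ZZ k\to H^1(X,\Omega^1_X)$ is injective.
\end{proposition}

\subsection{Families and specialization}

A \emph{family of K3 surfaces} is a smooth proper morphism of algebraic spaces
whose geometric fibers are K3 surfaces. Let $\calX$ be such a family over a
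complete discrete valuation ring $R$ with residue field $k$ and fraction field
$K$, and let $X$ be its closed fiber. A line bundle on $\calX_{\overline K}$ is
defined over a finite extension $K'$ of $K$. If $R'$ is the valuation ring of
$K'$, the bundle extends uniquely to the regular space $\calX_{R'}$, and can
then be restricted to $X$. This defines the specialization map
\[
\spe\colon\Pic(\calX_{\overline K})\longrightarrow\Pic(X).
\]
It preserves intersection numbers, and is therefore injective.

We also need the standard local and global descriptions of the moduli of K3
surfaces.

\begin{proposition}[{\cite[Section 1]{Del81}, see also \cite[Section 4]{LM18}}]
\label{local}
The deformations of a K3 surface $X$ over Artinian local $k$-algebras are
prorepresented by $k[[u_1,\dots,u_{20}]]$, with tangent space $H^1(X,T_X)$. The
locus to which $L\in\Pic(X)$ extends is cut out by one equation $f_L$, and the
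extension is unique. The tangent space of this locus is the annihilator of
$c_1(L)$ under the perfect pairing
\[
\cup\colon H^1(X,T_X)\times H^1(X,\Omega^1_X)\longrightarrow H^2(X,\OO_X).
\]
\end{proposition}

\begin{proposition}[{\cite[Proposition 2.1]{Mau14}, \cite[Theorem 7.3]{Art69}}]
\label{global}
K3 surfaces with a primitive nef class of fixed positive square form a
Deligne--Mumford stack of finite type over $\ZZ$. The relative Picard functor of
a family of K3 surfaces is an algebraic space locally of finite type over the
base.
\end{proposition}

\section{Finiteness of the automorphism group}\label{sec:finite}

This section proves Theorem \ref{main}(1). For large Picard rank we use the
criterion by which Nikulin compiled his list. It is a statement about lattices
alone.

\begin{theorem}[{\cite{Nik83}, see \cite[Theorem 1]{Nik14}}]\label{criterion}
An even hyperbolic lattice of rank at least $6$ is $2$-reflective if and only
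if, for every isotropic vector $e\neq0$, the space $e^\perp\otimes\mathbb{Q}$ is
spanned by $e$ and the roots in $e^\perp$.
\end{theorem}

For small Picard rank we use the following two results on lifting.

\begin{theorem}\label{lifting}
Let $X$ be a K3 surface over $k$.
\begin{enumerate}
\item[(a)] \textup{\cite[Proposition 1.5]{Cha16}} Given at most $10$ line
bundles on $X$, one of them ample, there is a projective family $\calX$ of K3
surfaces over a complete discrete valuation ring of characteristic $0$, with
closed fiber $X$, to which they all extend.
\item[(b)] \textup{\cite[Theorem 2.1, Corollary 2.4]{LM18}} If the map $\spe$ of
such a family is bijective, then $\Aut(\calX_{\overline K})$ embeds into
$\Aut(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}(1)]
An automorphism that acts on $\Pic(X)$ by an element of $W$ acts trivially,
since it preserves the ample chamber. So $\Aut(X)\to\mathrm{O}(\Pic(X))/W$ has
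finite kernel, and $\Aut(X)$ is finite if $\Pic(X)$ is $2$-reflective. Assume
now that $\Pic(X)$ is not $2$-reflective.

Suppose that $\rk\Pic(X)\le5$. Apply Theorem \ref{lifting}(a) to an ample class
together with a basis of $\Pic(X)$. Then $\spe$ is an isometry onto $\Pic(X)$,
so $\Aut(\calX_{\overline K})$ is infinite by \cite{PS71} and the Lefschetz
principle. By Theorem \ref{lifting}(b), so is $\Aut(X)$.

Suppose that $\rk\Pic(X)\ge6$. Take a vector $e$ violating the condition of
Theorem \ref{criterion}. We may assume that $e$ is primitive and nef. Let $E$ be
the generic fiber of the associated fibration. The kernel of $\Pic(X)\to\Pic(E)$
is generated by the components of fibers. Each of these lies in $e^\perp$, and
is a root or a multiple of $e$ by adjunction and the Hodge index theorem. Hence
some class in $e^\perp$ restricts to an element of infinite order in
$\Pic^0(E)$. It follows that $E$ is smooth, because $\Pic^0$ of a quasi-elliptic
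curve is killed by $p$. Translation by this element is a birational self-map of
$X$ of infinite order, and every birational self-map of a K3 surface is an
automorphism.
\end{proof}

\section{Deformations of ordinary K3 surfaces}\label{sec:deform}

The goal of this section is the following form of
\cite[Proposition 4.3]{Vla26}.

\begin{proposition}\label{deform}
Let $X$ be an ordinary K3 surface over $\bFp$. Every primitive hyperbolic
sublattice $\Lambda\subseteq\Pic(X)$ is the Picard lattice of a K3 surface over
$\overline{\Fp(t)}$.
\end{proposition}

The proof rests on a lemma that measures how far a line bundle deforms. The
phenomenon is familiar from Serre--Tate theory. The idea of applying Frobenius
to the obstruction class is taken from \cite[Lemma 4.7]{Vla26}, which reproves a
consequence of \cite[Proposition 1.16]{Ogu79}.

\begin{lemma}\label{order}
Let $\calX$ be a family of K3 surfaces over $k[[t]]$ with ordinary closed fiber
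$X$, and let $X_n$ be its reduction modulo $t^n$. If $L\in\Pic(X)$ extends to
$X_n$ but not to $X_{n+1}$, then $pL$ extends to $X_{pn}$ but not to $X_{pn+1}$.
\end{lemma}

\begin{proof}
Trivialize the extension of $L$ to $X_n$ on an affine cover, and lift its
transition functions to units $g_{\alpha\beta}$ on $X_{pn+1}$. Then
\[
g_{\alpha\beta}\,g_{\beta\gamma}\,g_{\alpha\gamma}^{-1}
=1+t^nc_{\alpha\beta\gamma}.
\]
The class $[c]\in H^2(X,\OO_X)$ of $(c_{\alpha\beta\gamma})$ modulo $t$ is the
obstruction to extending to $X_{n+1}$, so it is nonzero. Taking $p$-th powers
gives
\[
g_{\alpha\beta}^p\,g_{\beta\gamma}^p\,g_{\alpha\gamma}^{-p}
=1+t^{pn}c_{\alpha\beta\gamma}^p .
\]
Thus the $g_{\alpha\beta}^p$ define an extension of $pL$ to $X_{pn}$ whose
obstruction is $F[c]\neq0$. There is no other extension to $X_{pn}$, because
$H^1(X,\OO_X)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{deform}]
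Choose a basis $L_1,\dots,L_\rho$ of $\Pic(X)$ such that $L_1,\dots,L_r$ is a
basis of $\Lambda$ and $L_1^2>0$. After moving $\Lambda$ and the basis by an
element of $\pm W$, we may assume that $L_1$ is nef. We may also assume $r<\rho$,
since otherwise a base change of $X$ will do.

\smallskip
\emph{Step 1: the curve.}
Identify $H^2(X,\OO_X)$ with $\bFp$, and pick $b_{r+1},\dots,b_\rho\in\bFp$
linearly independent over $\Fp$. By Proposition \ref{chern} there is a vector
$\xi\in H^1(X,T_X)$ with
\[
\xi\cup c_1(L_i)=0\quad(i\le r),\qquad \xi\cup c_1(L_i)=b_i\quad(i>r).
\]
By Proposition \ref{global}, the tuple $(X;L_1,\dots,L_r)$ is a point of a
Deligne--Mumford stack locally of finite type over $\bFp$, namely the
$(r-1)$-fold fiber power of the relative Picard functor over the moduli stack of
$(X,L_1)$. Let $(T,o)$ be an affine \'etale neighborhood of this point on which
the $r$ universal classes come from line bundles. By Proposition \ref{local},
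\[
\widehat{\OO}_{T,o}\cong\bFp[[u_1,\dots,u_{20}]]/(f_{L_1},\dots,f_{L_r}).
\]
The linear parts of these equations are independent by Proposition \ref{chern},
and they vanish on $\xi$. So $T$ is smooth at $o$, and it contains a smooth
irreducible locally closed curve $C$ through $o$ with tangent vector $\xi$. Let
$\calX$ be the pullback of the universal family to
$R=\widehat{\OO}_{C,o}\cong\bFp[[t]]$. Every class in $\Lambda$ extends to
$\calX$.

\smallskip
\emph{Step 2: no other class extends to $\calX$.}
Modulo $\Lambda$, any other class has the form $p^mL$, where $m\geq0$ and
$L=\sum_{i>r}n_iL_i$ with some $n_i$ prime to $p$. Since
\[
\xi\cup c_1(L)=\sum_{i>r}n_ib_i\neq0,
\]
the class $L$ does not extend from $X_1=X$ to $X_2$. By Lemma \ref{order} and
induction, $p^mL$ does not extend to $X_{p^m+1}$.

\smallskip
\emph{Step 3: the geometric generic fiber.}
Let $L$ lie in the image of $\spe$. It is the restriction of a line bundle
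$\calL$ on $\calX_{R'}$, where $R'$ is a discrete valuation ring that is free of
some finite rank $n$ over $R$. Let $\pi\colon\calX_{R'}\to\calX$ be the
projection. The restriction of the vector bundle $\pi_*\calL$ to $X$ is
$\calL/t\calL$. The powers of a uniformizer of $R'$ filter it with $n$ quotients
isomorphic to $L$. Hence $\det\pi_*\calL$ is an extension of $nL$ to $\calX$. By
Step 2 we have $nL\in\Lambda$, and so $L\in\Lambda$ by primitivity.

Thus $\spe$ is an isometry onto $\Lambda$, and the geometric generic fiber of
the family over $C$ has Picard lattice $\Lambda$. Its base field
$\overline{\bFp(C)}$ is isomorphic to $\overline{\Fp(t)}$.
\end{proof}

\section{Constructing the initial surface}\label{sec:construct}

It remains to find an ordinary K3 surface over $\bFp$ whose Picard lattice
contains every $2$-reflective lattice primitively. We first reduce to the
lattice $M$, and then treat $M$. Theorem \ref{main}(2) follows at the end of the
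section.

\subsection{Embeddings into \texorpdfstring{$M$}{M}}

For an even lattice $S$, let $l(S)$ be the minimal number of generators of the
discriminant group $S^*/S$.

\begin{proposition}\label{embed}
An even hyperbolic lattice $\Lambda$ with $\rk\Lambda+l(\Lambda)\le18$ embeds
primitively into $M$. In particular, every $2$-reflective lattice does.
\end{proposition}

We use the following special case of Nikulin's embedding theorem. Its last two
hypotheses make the local conditions of that theorem vacuous, at the odd primes
and at $2$ respectively.

\begin{theorem}[{\cite[Theorem 1.12.2]{Nik80}}]\label{nikulin}
Let $S$ be an even lattice of signature $(2,n)$ with $l(S)\le18-n$. Assume that
for every odd prime $q$ the $q$-part of $S^*/S$ is generated by fewer than
$18-n$ elements, and that the discriminant form of $S$ has an orthogonal summand
of order $2$. Then $S$ embeds primitively into
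$U^{\oplus2}\oplus E_8^{\oplus2}$.
\end{theorem}

The last hypothesis can be forced by adding a summand of rank $1$, a device used
by Kond\=o in \cite{Kon98}.

\begin{proof}[Proof of Proposition \ref{embed}]
Let $S=\Lambda\oplus\ZZ v$ with $v^2=2$. Here
$18-n=19-\rk\Lambda\ge l(\Lambda)+1$, and $\ZZ v$ contributes only a summand of
order $2$ to the discriminant form. By Theorem \ref{nikulin}, $S$ embeds
primitively into $U^{\oplus2}\oplus E_8^{\oplus2}$. All vectors of square $2$ in
this lattice are equivalent under its isometries
\cite[Section 14.1]{Huy16}, so we may take $v$ in the first copy of $U$. Then
$\Lambda$ is a primitive sublattice of
$v^\perp\cong A_1\oplus U\oplus E_8^{\oplus2}=M$.

Every $2$-reflective lattice other than $M$ satisfies the inequality. In rank at
most $9$ this follows from $l(\Lambda)\le\rk\Lambda$, and in higher rank it is
read off from Table \ref{tab} in the Appendix.
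\end{proof}

\subsection{Counting points}

\begin{proposition}\label{ordinary}
For every prime $p$ there is an ordinary K3 surface $X$ over $\bFp$ such that
$M$ embeds primitively into $\Pic(X)$.
\end{proposition}

We look for $X$ among the surfaces
\begin{equation}\label{weier}
y^2+atxy=x^3+t^5(t-1)^2,\qquad a\in\Fp .
\end{equation}
These are fibrations with two fibers of type $II^*$, of the kind studied by
Shioda and Inose (see \cite{SS10}). The equation is a special case of a normal
form used in \cite[Proposition 6.2]{Vla26} to compute an automorphism group. To
detect ordinarity we use the congruence formula of Katz and Fulton.

\begin{theorem}[\cite{Kat73,Ful78}]\label{congruence}
For a projective scheme $Z$ over $\Fp$,
\[
\#Z(\Fp)\equiv\sum_i(-1)^i\Tr\bigl(F\mid H^i(Z,\OO_Z)\bigr)\pmod p .
\]
\end{theorem}

\begin{proof}[Proof of Proposition \ref{ordinary}]
Let $N_a$ be the number of solutions $(t,x,y)\in\Fp^3$ of \eqref{weier}. A
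triple with $txy\neq0$ is a solution for exactly one value of $a$. Any other
triple is a solution for all $p$ values or for none. Therefore
\[
\sum_{a\in\Fp}N_a\equiv(p-1)^3\equiv-1\pmod p ,
\]
and we can fix $a$ with $p\nmid N_a$. If $p\le3$, then $a\neq0$: one of the maps
$y\mapsto y^2$, $x\mapsto x^3$ is bijective, so $N_0=p^2$. Thus $a$ and
$432=2^43^3$ are not both zero in $\Fp$.

The substitution $(t,x,y)\mapsto(1/t,\,x/t^4,\,y/t^6)$ preserves \eqref{weier}.
Gluing two copies of the projective cubic \eqref{weier} by this substitution
gives a Weierstrass fibration $f\colon Z\to\mathbb{P}^1$ over $\Fp$ with
$R^1f_*\OO_Z\cong\OO(-2)$. In either chart its discriminant is
\[
\Delta=-t^{10}(t-1)^2\bigl(a^6t+432(t-1)^2\bigr).
\]
This is nonzero and vanishes to order less than $12$ at each point of the chart,
so the model is minimal. Hence $Z_{\bFp}$ has only rational double points, and
its minimal resolution $X$ is an elliptic K3 surface \cite{SS10}.

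At $t=0$ the Weierstrass coefficients satisfy $t\mid a_1$, $a_2=a_3=a_4=0$ and
$\operatorname{ord}_t a_6=5$. By Tate's algorithm \cite{Tat75} the fiber has
type $II^*$ in every characteristic, and by symmetry so does the fiber at
$t=\infty$. The point $(t,x,y)=(1,0,0)$ is singular on $Z$, so a $(-2)$-curve
lies over it. This curve, the zero section and the components of the two $II^*$
fibers span a copy of $M$ in $\Pic(X)$. The copy is primitive, because the square
of its index in its saturation divides $|\operatorname{disc}M|=2$.

Finally, $Z(\Fp)$ consists of the $N_a$ solutions of \eqref{weier}, the $p+1$
points of the cuspidal fiber at infinity, and the remaining $p$ points of the
zero section. As $H^0(Z,\OO_Z)=\Fp$ and $H^1(Z,\OO_Z)=0$, Theorem
\ref{congruence} shows that $F$ acts on the line $H^2(Z,\OO_Z)$ as
multiplication by $N_a$, which is nonzero in $\Fp$. Since the singularities are
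rational, pullback gives a Frobenius-equivariant isomorphism
$H^2(Z,\OO_Z)\otimes\bFp\cong H^2(X,\OO_X)$. So $X$ is ordinary.
\end{proof}

We can now conclude the proof of Theorem \ref{main}(2).

\begin{cor}
Let $k\neq\bFp$, and let $\Lambda$ be an even hyperbolic lattice that is
$2$-reflective or satisfies $\rk\Lambda+l(\Lambda)\le18$. Then $\Lambda$ is the
Picard lattice of a K3 surface over $k$.
\end{cor}

\begin{proof}
By Propositions \ref{embed} and \ref{ordinary}, $\Lambda$ is a primitive
sublattice of the Picard lattice of an ordinary K3 surface over $\bFp$.
Proposition \ref{deform} realizes it over $\overline{\Fp(t)}$. This field embeds
into $k$, because $k$ contains an element transcendental over $\Fp$, and base
change to $k$ preserves the Picard lattice.
\end{proof}

\appendix
\section{Discriminant data in rank at least 10}

There are $28$ lattices of rank at least $10$ in Nikulin's list
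(\cite{Nik83}, reproduced in \cite[Section 3]{Nik14}). One is $M$, and the other
$27$ are shown in Table \ref{tab}. The quantity $\rk+\,l$ is subadditive on
orthogonal sums, so the bounds in the table follow by adding up these values:
\[
\begin{array}{c|ccccccccccc}
 &U&U(2)&A_1&A_2&A_3&D_4&D_6&D_8&E_6&E_7&E_8\\ \hline
\rk+\,l&2&4&2&3&4&6&8&10&7&8&8
\end{array}
\]

\begin{table}[ht]
\caption{The $2$-reflective lattices $\Lambda\not\cong M$ of rank at least $10$,
with an upper bound for $\rk\Lambda+l(\Lambda)$.}\label{tab}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c||l|c|}
\hline
$\Lambda$ & Bound & $\Lambda$ & Bound\\ \hline
$U(2)\oplus D_4^{\oplus2}$ & $16$ &
$U\oplus E_7\oplus A_1$ & $12$\\
$U\oplus A_1^{\oplus8}$ & $18$ &
$U\oplus E_8\oplus A_2$ & $13$\\
$U\oplus D_4\oplus A_1^{\oplus j}$, $j=4,5$ & $8+2j$ &
$U\oplus E_8\oplus A_3$ & $14$\\
$U\oplus D_4^{\oplus2}\oplus A_1^{\oplus j}$, $0\le j\le2$ & $14+2j$ &
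$U\oplus E_8\oplus D_4$ & $16$\\
$U\oplus D_6\oplus A_1^{\oplus2}$ & $14$ &
$U\oplus E_8\oplus D_4\oplus A_1$ & $18$\\
$U\oplus D_8\oplus A_1^{\oplus j}$, $0\le j\le3$ & $12+2j$ &
$U\oplus E_8\oplus D_6$ & $18$\\
$U\oplus D_8\oplus D_4$ & $18$ &
$U\oplus E_8\oplus E_7$ & $18$\\
$U\oplus E_6\oplus A_2$ & $12$ &
$U\oplus E_8^{\oplus2}$ & $18$\\
$U\oplus E_8\oplus A_1^{\oplus j}$, $0\le j\le4$ & $10+2j$ & & \\ \hline
\end{tabular}
\end{table}

\begin{thebibliography}{Mau14}

\bibitem[Art69]{Art69}
M.~Artin, \emph{Algebraization of formal moduli I}, in: Global Analysis (Papers
in Honor of K.~Kodaira), Univ. Tokyo Press, 1969, 21--71.

\bibitem[Cha16]{Cha16}
F.~Charles, \emph{Birational boundedness for holomorphic symplectic varieties,
Zarhin's trick for K3 surfaces, and the Tate conjecture}, Ann. of Math. (2)
\textbf{184} (2016), 487--526. Numbering as in arXiv:1407.0592.

\bibitem[Del81]{Del81}
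P.~Deligne, \emph{Rel\`evement des surfaces K3 en caract\'eristique nulle}, in:
Surfaces alg\'ebriques, Lecture Notes in Math. 868, Springer, 1981, 58--79.

\bibitem[Ful78]{Ful78}
W.~Fulton, \emph{A fixed point formula for varieties over finite fields}, Math.
Scand. \textbf{42} (1978), 189--196.

\bibitem[GK00]{GK00}
G.~van der Geer and T.~Katsura, \emph{On a stratification of the moduli of K3
surfaces}, J. Eur. Math. Soc. \textbf{2} (2000), 259--290.

\bibitem[Huy16]{Huy16}
D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[Kat73]{Kat73}
N.~Katz, \emph{Une formule de congruence pour la fonction $\zeta$}, SGA 7 II,
Expos\'e XXII, Lecture Notes in Math. 340, Springer, 1973.

\bibitem[Kon98]{Kon98}
S.~Kond\=o, \emph{Niemeier lattices, Mathieu groups, and finite groups of
symplectic automorphisms of K3 surfaces}, Duke Math. J. \textbf{92} (1998),
593--603.

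\bibitem[LM18]{LM18}
M.~Lieblich and D.~Maulik, \emph{A note on the cone conjecture for K3 surfaces
in positive characteristic}, Math. Res. Lett. \textbf{25} (2018), 1879--1891.

\bibitem[Mau14]{Mau14}
D.~Maulik, \emph{Supersingular K3 surfaces for large primes}, Duke Math. J.
\textbf{163} (2014), 2357--2425.

\bibitem[Nik80]{Nik80}
V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their
applications}, Math. USSR Izv. \textbf{14} (1980), 103--167.

\bibitem[Nik83]{Nik83}
V.~V.~Nikulin, \emph{Factor groups of groups of automorphisms of hyperbolic
forms with respect to subgroups generated by $2$-reflections. Algebrogeometric
applications}, J. Soviet Math. \textbf{22} (1983), 1401--1475.

\bibitem[Nik84]{Nik84}
V.~V.~Nikulin, \emph{K3 surfaces with a finite group of automorphisms and a
Picard group of rank three}, Trudy Mat. Inst. Steklov. \textbf{165} (1984),
119--142.

\bibitem[Nik14]{Nik14}
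V.~V.~Nikulin, \emph{Elliptic fibrations on K3 surfaces}, Proc. Edinb. Math.
Soc. \textbf{57} (2014), 253--267. Numbering as in arXiv:1010.3904.

\bibitem[Ogu79]{Ogu79}
A.~Ogus, \emph{Supersingular K3 crystals}, Ast\'erisque \textbf{64} (1979),
3--86.

\bibitem[PS71]{PS71}
I.~I.~Pjatecki\u{\i}-\v{S}apiro and I.~R.~\v{S}afarevi\v{c}, \emph{A Torelli
theorem for algebraic surfaces of type K3}, Math. USSR Izv. \textbf{5} (1971),
547--588.

\bibitem[SS10]{SS10}
M.~Sch\"utt and T.~Shioda, \emph{Elliptic surfaces}, Adv. Stud. Pure Math.
\textbf{60} (2010), 51--160.

\bibitem[Tat75]{Tat75}
J.~Tate, \emph{Algorithm for determining the type of a singular fiber in an
elliptic pencil}, in: Modular Functions of One Variable IV, Lecture Notes in
Math. 476, Springer, 1975, 33--52.

\bibitem[Vin07]{Vin07}
E.~B.~Vinberg, \emph{Classification of $2$-reflective hyperbolic lattices of
rank $4$}, Trans. Moscow Math. Soc. \textbf{68} (2007), 39--66.

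\bibitem[Vla26]{Vla26}
A.~Vlachos, \emph{K3 surfaces with finite automorphism group in positive
characteristic}, arXiv:2610.35899 (2026).

\end{thebibliography}

\end{document}
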